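# A short proof of existence and uniqueness for stochastic fractional delay differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis, Nielsen and Rohde proved that a Lévy-driven delay equation with a fractionally filtered drift has a unique purely non-deterministic stationary solution. We give a short, self-contained proof. It uses no spectral theory of stationary processes, stochastic Fubini theorem, Hardy spaces or fractional calculus. The main observation is that any solution differs from the causal solution by an element of its own remote past. The proof needs neither a moment condition on the delay measure nor stationarity of the competing solution.

## 1. The theorem

Fix $0<\beta<1/2$ and a finite signed measure $\eta$ on $[0,\infty)$, with total variation $\|\eta\|$. Let $L$ be a two-sided Lévy process with $\mathbb E L_1=0$ and, as in [1], $\mathbb E L_1^2=1$. Put $p(t)=t^{-\beta}/\Gamma(1-\beta)$ for $t>0$ and $p(t)=0$ for $t\le 0$. The *stochastic fractional delay differential equation* is

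$$
Y_t-Y_s=\int_{\mathbb R}\big[p(t-u)-p(s-u)\big]\int_{[0,\infty)}Y_{u-v}\,\eta(dv)\,du+L_t-L_s, \tag{1}
$$

almost surely for each $s<t$. Processes are real and jointly measurable, so that the integral has a meaning.

For a square integrable process $Y$, let $\mathcal P_a(Y)$ be the closed linear span of $\{Y_t:t\le a\}$ in $L^2(\Omega)$. The *remote past* of $Y$ is $\mathcal P_{-\infty}(Y)=\bigcap_a\mathcal P_a(Y)$. The process is *purely non-deterministic* if $\mathcal P_{-\infty}(Y)=\{0\}$.

Write $\hat f(z)=\int e^{-zt}f(t)\,dt$, and likewise for measures. For $f\in L^2(\mathbb R)$, $\hat f(iy)$ is the Fourier–Plancherel transform. On $\operatorname{Re}z\ge0$, using principal powers, define

$$
H(z)=z^{1-\beta}-\hat\eta(z),\qquad G(z)=\frac{z^{-\beta}}{H(z)}\quad(z\neq0).
$$

**Theorem.** *Suppose that $H(z)\ne0$ whenever $\operatorname{Re}z\ge0$.*

**(a)** *There is a unique $g\in L^2(\mathbb R)$ with $\hat g(iy)=G(iy)$ for almost every $y$. It is real and vanishes on $(-\infty,0)$.*

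**(b)** *The process*
$$X_t=\int_{-\infty}^t g(t-u)\,dL_u$$
*is well defined, centered, square integrable, strictly stationary and purely non-deterministic, and it satisfies (1).*

**(c)** *If $Y$ satisfies (1) and $\sup_t\mathbb E Y_t^2<\infty$, then*
$$Y_t-X_t\in\mathcal P_{-\infty}(Y)\qquad\text{for every }t.$$
*In particular, if $Y$ is purely non-deterministic, then $Y_t=X_t$ almost surely for every $t$.*

This contains the main result of [1], Theorem 3.2. In the notation used there, $h(z)=H(-z)$ and $\mathcal F[g](y)=\hat g(-iy)$, so the non-vanishing hypothesis and the kernel $g$ are the same as ours. A purely non-deterministic solution in [1] is by definition stationary and square integrable, so (c) applies to it.

## 2. Previous work and what is new

Stationary solutions of linear delay equations were constructed as moving averages by Küchler and Mensch [2] and Gushchin and Küchler [3] for bounded delays, and in [4] for unbounded delays. The recent paper [5] treats discrete delays with fractional Brownian noise and an exponentially decaying kernel. Equation (1) is a borderline case outside these results: $g\notin L^1$, and constants solve the homogeneous equation. Appleby and Krol [6] allow kernels in $L^2\setminus L^1$ for Brownian Volterra equations, but their uniqueness statement prescribes the whole history on $(-\infty,0]$.

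The only proof for (1) that I know of is that of Davis, Nielsen and Rohde [1]. It assumes in addition that $\int v\,|\eta|(dv)<\infty$. The two proofs compare as follows.

| Part | Proof in [1] | Proof below |
|---|---|---|
| Kernel | Hardy-space theory constructs a fractional derivative of $g$. Cited results of fractional calculus then recover $g$. | Define $g$ by Plancherel's theorem and close one contour. |
| Existence | A kernel identity, then two applications of the stochastic Fubini theorem of [7]. | The same identity, convolved with an $L^2$ function. |
| Uniqueness | The spectral representation, a second stochastic Fubini theorem, absolute continuity of the spectral measure of a purely non-deterministic process, and an approximation argument. | Orthogonality and an inequality $M\le M/2$. |

The new ingredient is the uniqueness argument, which works directly from the definition of pure non-determinism. By the equation, the past of $Y$ contains the past of the noise, and hence the past of $X$. The difference $Y-X$ solves the homogeneous equation, so it is determined by its own past. It therefore lies in $\mathcal P_a(Y)$ for every $a$.

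The statement also improves on [1] in two respects. The competing solution need not be stationary, and $\eta$ need not have a first moment. For example, $\eta(dv)=-2\delta_0(dv)+(1+v)^{-2}dv$ is now covered, since $\operatorname{Re}H\ge1$ for this measure.

The formula for $g$ and the Fourier verification of identity (5) below come from [1]. The contour estimate is Jordan's lemma, and contraction on short intervals is the classical uniqueness argument for Volterra equations. Besides the definition of the stochastic integral, we use only basic integration theory and the theorems of Plancherel, Cauchy and Riesz.

## 3. Proof of the theorem

### Step 1. The equation as a convolution

For $r>0$ write $\Delta_rf(t)=f(t)-f(t-r)$. Since $p$ decreases to zero on $(0,\infty)$,

$$
\|\Delta_rp\|_1=\int_0^rp(t)\,dt+\int_r^\infty[p(t-r)-p(t)]\,dt=2\int_0^rp(t)\,dt .
$$

Hence $k_r=(\Delta_rp)*\eta$ is integrable, and

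$$
k_r=0\ \text{ on }(-\infty,0),\qquad \|k_r\|_1\le2\|\eta\|\int_0^rp(t)\,dt\to0\quad\text{as }r\downarrow0. \tag{2}
$$

Set $r=t-s$. For a process bounded in $L^2(\Omega)$, Fubini's theorem turns (1) into

$$
\Delta_rY_t=(k_r*Y)_t+\Delta_rL_t\qquad\text{a.s., for each }t\in\mathbb R,\ r>0. \tag{3}
$$

### Step 2. The kernel

On the closed right half-plane, $|H(z)|/(1+|z|^{1-\beta})$ is continuous, positive, and tends to $1$ at infinity. It is therefore bounded below by a positive constant, which gives

$$
|G(z)|\le \frac{C}{|z|^\beta+|z|}. \tag{4}
$$

As $\beta<1/2$, the function $y\mapsto G(iy)$ is in $L^2$. By Plancherel's theorem it is the transform of a unique $g\in L^2$, which is the $L^2$ limit of

$$
g_n(t)=\frac1{2\pi}\int_{1/n<|y|<n}e^{iyt}G(iy)\,dy .
$$

These functions are real, because $G(-iy)=\overline{G(iy)}$.

Fix $t<0$. The function $e^{zt}G(z)$ is continuous on the half-annulus $\{1/n\le|z|\le n,\ \operatorname{Re}z\ge0\}$ and holomorphic inside it. Cauchy's theorem replaces the two straight sides by the two arcs, so (4) and dominated convergence give

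$$
2\pi|g_n(t)|\le C\pi n^{\beta-1}+C\int_{-\pi/2}^{\pi/2}e^{tn\cos\theta}\,d\theta\longrightarrow0 .
$$

Thus $g=0$ almost everywhere on $(-\infty,0)$, which proves (a).

The gamma integral gives $\hat p(z)=z^{\beta-1}$ for $\operatorname{Re}z>0$. Hence
$$\hat k_r(z)=(1-e^{-rz})z^{\beta-1}\hat\eta(z).$$
Since $k_r\in L^1$, this extends by continuity to $z=iy\ne0$. The definition of $G$ says that $G=z^{\beta-1}\hat\eta\,G+1/z$. Multiplying by $1-e^{-rz}$ and inverting the Fourier transform, we get

$$
\Delta_rg=k_r*g+\mathbf 1_{[0,r)}\qquad\text{in }L^2(\mathbb R). \tag{5}
$$

### Step 3. Existence

The stochastic integral $I(f)=\int f\,dL$ is the linear isometry $L^2(\mathbb R)\to L^2(\Omega)$ with $I(\mathbf 1_{(s,t]})=L_t-L_s$. Such integrals are centered, and translating all integrands by the same amount preserves their joint law. Both facts are clear for step functions and pass to $L^2$ limits. So $X_t=I(g(t-\cdot))$ is well defined, centered, square integrable and strictly stationary. It is continuous in $L^2(\Omega)$ and so has a jointly measurable version, which we use.

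Let $\xi\in L^2(\Omega)$. By the Riesz representation theorem there is $\phi_\xi\in L^2(\mathbb R)$ with $\mathbb E[\xi I(f)]=\int f\phi_\xi$ for all $f\in L^2(\mathbb R)$. For a process $Y$, write $Y^\xi(t)=\mathbb E[\xi Y_t]$. Then

$$
X^\xi=g*\phi_\xi,\qquad \mathbb E[\xi\,\Delta_rL_t]=\int_{t-r}^t\phi_\xi(u)\,du. \tag{6}
$$

Suppose that $Y$ is bounded in $L^2(\Omega)$. Then $Y^\xi$ is bounded and measurable, $(k_r*Y)_t\in L^2(\Omega)$ by Cauchy–Schwarz, and $(k_r*Y)^\xi=k_r*Y^\xi$ by Fubini's theorem. Consequently, $Y$ satisfies (3) if and only if, for every $\xi\in L^2(\Omega)$,

$$
\Delta_rY^\xi(t)=(k_r*Y^\xi)(t)+\int_{t-r}^t\phi_\xi(u)\,du\qquad(t\in\mathbb R,\ r>0). \tag{7}
$$

Convolving (5) with $\phi_\xi$ gives exactly (7) for $X$. Here $(k_r*g)*\phi_\xi=k_r*(g*\phi_\xi)$ at every point, because the double integral of absolute values is at most $\|k_r\|_1\|g\|_2\|\phi_\xi\|_2$. So $X$ satisfies (1).

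Now let $\xi\in\mathcal P_{-\infty}(X)$. Since $g$ vanishes on $(-\infty,0)$, each increment $\Delta_rL_t$ is orthogonal to $\mathcal P_{t-r}(X)$, and hence to $\xi$. By (6), $\phi_\xi=0$ and $X^\xi=0$. Thus $\xi$ is orthogonal to every $X_t$. As it lies in their closed span, $\xi=0$. This proves (b).

### Step 4. Uniqueness

Let $Y$ be as in (c). Fix $a\in\mathbb R$ and $\xi\perp\mathcal P_a(Y)$, so that $Y^\xi=0$ on $(-\infty,a]$.

By (2) and (7), $\int_{t-r}^t\phi_\xi=0$ for all $t\le a$ and $r>0$. Hence $\phi_\xi=0$ almost everywhere on $(-\infty,a]$. By (a), $X^\xi=g*\phi_\xi$ also vanishes on $(-\infty,a]$.

The bounded function $d=Y^\xi-X^\xi$ therefore vanishes on $(-\infty,a]$. Subtracting the equations (7) for $Y$ and $X$ gives

$$
d(t)=d(t-r)+\int_0^\infty k_r(u)\,d(t-u)\,du .
$$

By (2), we can fix $r$ with $\|k_r\|_1\le1/2$. Put $M=\sup_{t\le a+r}|d(t)|$. For $t\le a+r$ the term $d(t-r)$ is zero, so $M\le M/2$. Thus $d=0$ on $(-\infty,a+r]$. Repeating with the same $r$ gives $d=0$ on $\mathbb R$.

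We have shown that each $Y_t-X_t$ is orthogonal to every $\xi\perp\mathcal P_a(Y)$. It therefore belongs to $\mathcal P_a(Y)$. Since $a$ was arbitrary, (c) follows. ∎

## Appendix. Further integrability of the kernel

When [1] introduces $g$, it records the following property under its moment assumption. The proof above does not use it. We include it so that every property in that definition of $g$ is established here. The argument follows the factorization in [1].

**Proposition.** *If, in addition, $\int v\,|\eta|(dv)<\infty$, then $g\in L^\gamma$ for $(1-\beta)^{-1}<\gamma\le2$.*

*Proof.* The function $m(y)=1/H(iy)$ is continuous, and it is $C^1$ away from $0$. It satisfies

$$
|m(y)|\le C(1+|y|)^{\beta-1},\qquad |m'(y)|\le C(1+|y|^{-\beta})|m(y)|^2 .
$$

So $m$ is locally absolutely continuous and $m,m'\in L^2$. By Plancherel's theorem, $m(y)=\hat f(iy)$ for some $f$ with $(1+|t|)f(t)\in L^2$. In particular, $f\in L^1\cap L^2$.

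For any measurable $w$ supported on $[0,\infty)$, Young's inequality gives

$$
\|w*f\|_\gamma\le\|w\mathbf 1_{[0,1]}\|_1\|f\|_\gamma+\|w\mathbf 1_{(1,\infty)}\|_\gamma\|f\|_1 .
$$

Let $q_\varepsilon(t)=e^{-\varepsilon t}t^{\beta-1}/\Gamma(\beta)$ for $t>0$, and $q_\varepsilon(t)=0$ otherwise. Taking $w=q_0$ shows that $q_0*f\in L^\gamma$ in the stated range. Taking $w=q_0-q_\varepsilon$ and $\gamma=2$ shows that $q_\varepsilon*f\to q_0*f$ in $L^2$ as $\varepsilon\downarrow0$. The transform of $q_\varepsilon*f$ is $(\varepsilon+iy)^{-\beta}m(y)$, which tends to $G(iy)$ for $y\ne0$. Hence $g=q_0*f\in L^\gamma$. ∎
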